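\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\fk}{{\mathfrak k}}

\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ham}{Ham}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[Frobenius manifolds and Hamiltonian fibrations]
{Formal Frobenius manifold structure on the cohomology of
Hamiltonian fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a closed symplectic manifold with the hard Lefschetz property,
we construct a formal Frobenius manifold structure on the equivariant
cohomology for the full group of Hamiltonian diffeomorphisms.
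It specializes to the DGBV structure of every compact Hamiltonian action
and of every Hamiltonian fibration.
Its potential is determined by the cohomology ring and the symplectic class,
and has a rational parameterization.
Conversely, the Cartan model satisfies the conditions for the DGBV
construction over the fractional field only if hard Lefschetz holds.
\end{abstract}
\maketitle

Barannikov-Kontsevich \cite{Bar-Kon} and Manin \cite{Man} showed how to
obtain a solution to the WDVV equations from a DGBV algebra whose two
differentials satisfy an analogue of the $\partial\bar{\partial}$-lemma.
On a symplectic manifold, Koszul's operator \cite{Kos} makes the de Rham
complex a DGBV algebra.
For a closed manifold, the required lemma is equivalent to the hard Lefschetz
property, by the work of Mathieu \cite{Mat}, Merkulov \cite{Mer} and
Guillemin \cite{Gui}.
Cao and Zhou \cite{Cao-Zho} extended the construction to the Cartan model of
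a Hamiltonian action of a compact connected group $K$.
In the K\"{a}hler case they obtained a potential $\Phi_K$ with coefficients in
$S(\fk^*)^K$.
In the symplectic case they worked over the fractional field, and assumed
that two inclusions of complexes are quasi-isomorphisms
(\cite[Theorem 4.1]{Cao-Zho}).
Lin and Sjamaar \cite{Lin-Sja} later proved the equivariant lemma for all
manifolds with the hard Lefschetz property, and Lin and Yang \cite{Lin-Yan}
treated transversely symplectic foliations.

These works leave three questions.
The first is when the assumption over the fractional field holds.
Over this field the equivariant cohomology sees only the fixed point set
of a maximal torus, so one might expect a much weaker condition than hard
Lefschetz.
The second is what $\Phi_K$ is: it is defined as a formal series,
by repeated use of the Green operator.
The third is whether the group has to be compact.

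In this paper we answer these questions.
The assumption over the fractional field is equivalent to the hard Lefschetz
property (Theorem \ref{thm:criterion}).
When it holds, $\Phi_K$ is computed from the equivariant cohomology ring and
the symplectic class by solving finite systems of linear equations.
In particular it converges, and it is an algebraic function
(Corollary \ref{cor:algebraic}).
The DGBV construction also works on the de Rham complex of any Hamiltonian
fibration with such a fiber, and all these potentials are
specializations of a single one, with coefficients in the cohomology of
$B\Ham(M, \omega)$ (Theorems \ref{thm:DGBV} and \ref{thm:universal}).

Our results fall short of the main open problem in this circle of ideas.
Karshon \cite[Problem 4.2]{BIRS} asked whether a Hamiltonian circle action
with isolated fixed points forces the hard Lefschetz property;
see Cho \cite{Cho} for recent progress on a numerical consequence.
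We do not answer her question.
We show that it is the same as asking whether the
assumption of Cao and Zhou is automatic for such actions.

Two of our tools are borrowed.
The passage from a subspace of Laurent series to a potential function
is due to Barannikov \cite{Bar} and Givental \cite{Giv}.
Conjugation by the exponential of the contraction with a Poisson bivector
was used by Fiorenza-Manetti \cite{Fio-Man} and by
Dotsenko-Shadrin-Vallette \cite{Dot-Sha-Val}, and its relation to
Givental's group is explained in Khoroshkin-Markarian-Shadrin
\cite{Kho-Mar-Sha}.
What we add is a description, in terms of the cohomology ring alone,
of the subspace singled out by the DGBV construction.

In \S 1 we associate a potential to an algebra with a Lefschetz class.
The Cartan model and the de Rham complex of a fibration are treated
together in \S 2.
We prove the criterion for Hamiltonian actions in \S 3,
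and identify the DGBV potentials in \S 4.
All coefficients are real.

\section{Lefschetz algebras and formal Frobenius manifolds}
\label{sec:algebra}

\subsection{Lefschetz algebras}

All algebras below are non-negatively graded and graded commutative.
Let $R$ be such an algebra, with $R^0 = \bR$.
Let $H$ be an $R$-algebra which is free as a module,
with a finite homogeneous basis $\{e_a\}$, $e_0 = 1$.
Put $k_a = \deg e_a$ and $\bar{H} = H/R^{>0}H$.
Suppose that $\int: H \to R$ is $R$-linear of degree $-2n$,
and that the pairing $(u, v) = \int uv$ is nondegenerate on $\bar{H}$.
The entry $(e_a, e_b)$ is zero for $k_a + k_b < 2n$ and is a real number for
$k_a + k_b = 2n$.
Hence the matrix of the pairing is invertible over $R$.

Fix $\omega \in \bar{H}^2$ and a lift $\Omega \in H^2$.
We call $(H, \omega)$ a {\em Lefschetz algebra} if
$\omega^{n-k}: \bar{H}^k \to \bar{H}^{2n-k}$ is bijective for all $k \leq n$.

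Denote by $L_q \subset H$ the $R$-span of the $e_a$ with $k_a \leq q$.
It is the submodule generated by $H^{\leq q}$, so
\begin{equation} \label{eqn:filtration}
L_i L_j \subset L_{i+j}, \qquad (L_i, L_j) = 0 \quad \text{if } i + j < 2n.
\end{equation}
Let $z$ be a variable of degree $2$, and $y = z^{-1}$. Set
$$\cL = \Big\{ \sum_j z^j h_j \in H((y)) : h_j \in L_{n-j} \Big\},
\qquad \langle f, g \rangle = \int f(z) g(-z).$$
Multiplication by $e^{y\Omega}$ preserves $\langle \cdot, \cdot \rangle$,
and (\ref{eqn:filtration}) gives
\begin{equation} \label{eqn:isotropic}
\langle \cL, \cL \rangle \subset R[[y]].
\end{equation}
Consider the $R$-linear map of degree zero
$$\theta: H[z] \to H((y))/y\cL, \qquad \theta(f) = e^{y\Omega} f.$$

\begin{lemma} \label{lm:theta}
If $(H, \omega)$ is a Lefschetz algebra, then $\theta$ is bijective.
Conversely, if $R$ is an integral domain and $\theta$ is injective,
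then $(H, \omega)$ is a Lefschetz algebra.
\end{lemma}

\begin{proof}
The source of $\theta$ has the basis $z^j e_a$, $j \geq 0$,
and the target has the basis $z^j e_a$, $j \geq n - k_a$.
Order both bases by degree.
Then the matrix of $\theta$ is block triangular, with real diagonal blocks.
After setting $z = 1$, the block in degree $m$ becomes
$$\theta_m: \bar{H}^{\leq m} \to \bar{H}/\bar{H}^{< 2n-m},
\qquad u \mapsto e^{\omega} u,$$
where only the degrees congruent to $m$ modulo $2$ are kept.
It is a square block, since $\dim \bar{H}^k = \dim \bar{H}^{2n-k}$.
If all $\theta_m$ are invertible, so is $\theta$.
If $R$ is a domain and $\theta$ is injective, then the determinant of
$\theta$ on the span of the basis elements of degree $\leq m$ is nonzero.
This determinant is $\prod_{i \leq m} \det \theta_i$,
so all the blocks are invertible.

It remains to see that all $\theta_m$ are invertible exactly in the
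Lefschetz case.
If $0 \neq u \in \bar{H}^k$, $k < n$, and $\omega^{n-k}u = 0$,
then $\theta_k(u) = 0$.
In the Lefschetz case, complete $\omega$ to an $\mathfrak{sl}_2$-triple
by an operator $\lambda$ of degree $-2$, with
$[\lambda, \omega] = n - k$ on $\bar{H}^k$.
The Weyl element $s = e^{-\lambda} e^{\omega} e^{-\lambda}$ maps
$\bar{H}^k$ onto $\bar{H}^{2n-k}$.
Since $e^{\lambda}$ preserves every $\bar{H}^{\leq i}$, the space
$$e^{\omega}\bar{H}^{\leq m} = e^{\lambda} s\, e^{\lambda} \bar{H}^{\leq m}
= e^{\lambda} \bar{H}^{\geq 2n-m}$$
is a complement of $\bar{H}^{< 2n-m}$.
\end{proof}

For the rest of this section $(H, \omega)$ is a Lefschetz algebra.

\begin{proposition} \label{prop:rho}
For each $u \in H$ there is a unique $\rho(u) \in H[z]$ such that
\begin{equation} \label{eqn:rho}
\rho(u)|_{z=0} = u, \qquad e^{y\Omega}\rho(u) \in \cL.
\end{equation}
The map $\rho$ does not depend on the lift $\Omega$.
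It extends to an $R[z]$-linear automorphism of $H[z]$ which
preserves degrees and $\langle \cdot, \cdot \rangle$, and $\rho(1) = 1$.
The matrices of $\rho$ and $\rho^{-1}$ have degree at most $n$ in $z$.
\end{proposition}

\begin{proof}
Let $W$ be the kernel of the graded map
$e^{y\Omega}: H[z] \to H((y))/\cL$.
By Lemma \ref{lm:theta}, this map is bijective on $zH[z]$.
Hence $H[z] = W \oplus zH[z]$, which gives the existence and uniqueness of
$\rho$, and shows that it is $R$-linear of degree zero.
Two lifts of $\omega$ differ by some $h \in L_1$,
and $e^{\pm yh}$ preserves $\cL$ by (\ref{eqn:filtration}).
Thus $W$ is independent of the lift.

The coefficient of $z^j$ in $\rho(e_a)$ has degree $k_a - 2j$.
So $\rho - 1$ maps $L_q[z]$ into $L_{q-2}[z]$, and it is nilpotent.
This gives the invertibility, the equality $\rho(1) = 1$,
and the bound on the degree in $z$.
Finally, $\langle \rho(u), \rho(v) \rangle$ lies in $R[z]$,
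and it lies in $R[[y]]$ by (\ref{eqn:isotropic}).
Hence it equals its value $(u, v)$ at $z = 0$.
\end{proof}

\subsection{The potential function}

Let $x^a$ be a variable of the same parity as $e_a$, and $x = \sum x^a e_a$.
We work in $H[z, y][[x]]$, so that the coefficient of each monomial in the
$x^a$ is a Laurent polynomial.
To avoid signs, the vectors $u, v, w$ below are even,
with coefficients in an auxiliary Grassmann algebra when necessary.
We write $\partial_u$ for the derivative in the direction $u$.

\begin{lemma} \label{lm:J}
There is a unique even $\gamma \in H[z][[x]]$, vanishing at $x = 0$,
such that $J = \rho^{-1}(z e^{\gamma/z})$ has the form
\begin{equation} \label{eqn:J}
J = z + x + yp + y^2 q + \cdots, \qquad p, q, \ldots \in H[[x]].
\end{equation}
\end{lemma}

\begin{proof}
The part of $J$ of order zero in $x$ is $z$.
The part of order $m \geq 1$ is $\rho^{-1}\gamma_m$ plus an expression in
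$\gamma_1, \ldots, \gamma_{m-1}$.
Condition (\ref{eqn:J}) prescribes its component in $H[z]$,
and $\rho^{-1}$ is bijective on $H[z]$.
So the $\gamma_m$ are determined one after another,
starting from $\gamma_1 = \rho(x)$.
\end{proof}

We define the {\em potential} of $(H, \omega)$ by
\begin{equation} \label{eqn:Phi}
\Phi = \frac{1}{2}(p, x) - \frac{1}{2}(q, 1) \in R[[x]].
\end{equation}
Set $\tau = \gamma|_{z=0} = \sum \tau^a e_a$.
Since $\tau = x + O(x^2)$, the $\tau^a$ are formal coordinates.
By a {\em rational function} of $\tau$ we mean a quotient of polynomials with
coefficients in $R$, whose denominator is even and has constant term $1$.

\begin{theorem} \label{thm:algebra}
Let $(H, \omega)$ be a Lefschetz algebra over $R$.
\begin{itemize}
\item[(a)] $\Phi$ is a formal Frobenius manifold structure with identity
on $H$.
That is, the product defined by
$(u \circ v, w) = \partial_u \partial_v \partial_w \Phi$ is associative,
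has the identity $1$, and is the product of $H$ at $x = 0$.
\item[(b)] $\Phi$ is compatible with any change of graded base ring
$R \to R'$.
\item[(c)] The $x^a$ and $\Phi$ are rational functions of $\tau$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Let $E = \rho^{-1}(e^{\gamma/z} H[z][[x]])$.
For constant $u$ put $J_u = \partial_u J$,
and extend $u \mapsto J_u$ linearly over $R[[x]]$.
Then
$$J_u = \rho^{-1}(e^{\gamma/z}\partial_u \gamma) \in E, \qquad
J_u = u + y \partial_u p + y^2 \partial_u q + \cdots.$$
At $x = 0$ we have $J_{e_a} = e_a$.
So the $J_{e_a}$ form a basis of $E$ over $R[z][[x]]$,
and the lowest order part in $x$ of a nonzero element of $E$ lies in $H[z]$.
In particular, no nonzero element of $E$ involves only negative powers of $z$.
It follows that an element of $E$ with no positive powers of $z$ equals
$J_w$, where $w$ is its coefficient of $z^0$.
We apply this to $yJ = \rho^{-1}(e^{\gamma/z})$ and to
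$$z\partial_u J_v = \rho^{-1}\big(e^{\gamma/z}
(\partial_u\gamma\, \partial_v\gamma + z\partial_u\partial_v\gamma)\big).$$
With $u \circ v = \partial_u \partial_v p$, we obtain
\begin{equation} \label{eqn:product}
J_1 = yJ, \qquad z \partial_u J_v = J_{u \circ v}.
\end{equation}
These two equations give $u \circ 1 = u$.
Applying $\rho$ to the second and setting $x = 0$, $z = 0$,
we see that $u \circ v = uv$ at $x = 0$.
Differentiating once more,
$$z^2 \partial_w \partial_u \partial_v J
= J_{w \circ (u \circ v)} + z J_{\partial_w\partial_u\partial_v p}.$$
Hence $w \circ (u \circ v)$ is symmetric in $u, v, w$,
and $\circ$ is associative.

Since $(\gamma(z) - \gamma(-z))/z \in H[z][[x]]$ and $\rho$ preserves the
pairing, $\langle J_u, J_v \rangle$ contains no negative powers of $z$.
Hence $\langle J_u, J_v \rangle = (u, v)$.
Take $v = 1$, so that $J_v = 1 + yx + y^2 p + \cdots$.
The coefficient of $y^2$ gives
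$$(\partial_u q, 1) - (\partial_u p, x) + (u, p) = 0.$$
By (\ref{eqn:Phi}), this says that $\partial_u \Phi = (p, u)$.
Therefore $\partial_u\partial_v\partial_w\Phi = (u \circ v, w)$.

(b) This follows from the uniqueness in Proposition \ref{prop:rho} and
Lemma \ref{lm:J}.

(c) Set $f = e^{(\gamma - \tau)/z} \in H[z][[x]]$, so that
\begin{equation} \label{eqn:f}
yJ = \rho^{-1}(e^{\tau/z} f).
\end{equation}
Since $f = e^{-\tau/z}\rho(yJ)$ and $yJ$ has no positive powers of $z$,
the degree of $f$ in $z$ is at most $n$.
Denote by $[\,\cdot\,]_+$ the part with non-negative powers of $z$.
Then $[yJ]_+ = 1$, and applying $\rho$ we get
$$f + \rho\big[\rho^{-1}\big((e^{\tau/z} - 1) f\big)\big]_+ = 1.$$
Only the terms $\tau^m/(m!\,z^m)$ with $1 \leq m \leq 2n$ contribute.
Keeping the powers $z^0, \ldots, z^n$, we obtain a finite square system
$(1 + A(\tau))f = 1$, where the entries of $A$ are polynomials in $\tau$
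vanishing at $\tau = 0$.
In Gaussian elimination every pivot is even with constant term $1$,
so the coefficients of $f$ are rational functions of $\tau$.
By (\ref{eqn:f}), so are the components of $x$, $p$ and $q$, and hence $\Phi$.
\end{proof}

\section{DGBV algebra structure on the Cartan model and on fibrations}
\label{sec:models}

Let $(M, \omega)$ be a closed connected symplectic manifold of dimension $2n$.
We consider two differential graded algebras $(\cA, D)$.

\begin{itemize}
\item[(C)] A compact connected group $K$ acts on $M$ with moment map
$\mu = \Theta^a \mu_a$, $d\mu_a = \iota_a\omega$.
Here $\cA = (S(\fk^*) \otimes \Omega^*(M))^K$ is the Cartan model,
$D = d - \Theta^a\iota_a$, $R = S(\fk^*)^K$, and $\Omega = \omega + \mu$.
\item[(F)] $P \to B$ is a smooth bundle over a connected manifold,
with fiber $M$ and structure group $\Ham(M, \omega)$.
Here $\cA = \Omega^*(P)$, $D = d$, $R = H^*(B)$,
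and $\Omega$ is a closed $2$-form restricting to $\omega$ on the fibers
(see \cite{Gui-Ler-Ste}).
\end{itemize}

In case (C), the cohomology $H = H(\cA, D)$ is a free $R$-module with
$\bar{H} = H^*(M)$, by Kirwan \cite[Proposition 5.8]{Kir}.
In case (F) we always assume that $M$ has the hard Lefschetz property.
The same conclusion then follows from the theorem of Blanchard \cite{Bla}
and Deligne \cite{Del}: the Leray spectral sequence degenerates when a
Lefschetz class of the fiber extends to the total space.
In both cases $\int$ denotes integration over $M$,
and we are in the setting of \S \ref{sec:algebra}.

Let $F^p\cA$ be the usual decreasing filtration,
by twice the polynomial degree in case (C)
and by the degree along the base in case (F).
An element of degree $m$ has {\em vertical degree} $\leq q$ if it lies in
$F^{m-q}\cA$.
We use the same term for sums of such elements.
As the spectral sequence of $F$ degenerates at $E_2 = R \otimes H^*(M)$,
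the induced filtration is $F^pH = \bigoplus_a R^{\geq p} e_a$.
Hence the class of a closed element of vertical degree $\leq q$ lies in $L_q$.

Let $\Lambda$ be the contraction with the Poisson bivector of $M$,
with the sign fixed by $\Lambda\omega = n$.
In case (F) this bivector is tangent to the fibers,
and it is constant in the local trivializations $U \times M$.
Set $\Delta = \Lambda D - D\Lambda$.
On $M$ itself we denote this operator by $\delta$.
In case (C), and on $U \times M$ in case (F), $\Delta$ is just $\delta$
acting in the direction of $M$.
By Koszul \cite{Kos} and Cao-Zhou \cite[\S 3]{Cao-Zho},
$(\cA, \wedge, D, \Delta)$ is a DGBV algebra, and $[\Lambda, \Delta] = 0$.
Therefore
\begin{equation} \label{eqn:gauge}
D e^{-z\Lambda} = e^{-z\Lambda}(D + z\Delta).
\end{equation}
We also have
\begin{equation} \label{eqn:adjoint}
\int \Lambda\alpha \wedge \beta = \int \alpha \wedge \Lambda\beta, \qquad
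\int \Delta\alpha \wedge \beta = (-1)^{|\alpha|}\int \alpha \wedge \Delta\beta.
\end{equation}
The first identity is obtained by moving two contractions from $\alpha$ to
$\beta$.
The second follows from the first and from Stokes' theorem.

\begin{lemma} \label{lm:key}
Let $\alpha \in \Ker D \cap \Ker \Delta$.
Then $e^{-z\Lambda}\alpha$ is $D$-closed, and its class
$f_{\alpha} \in H[z]$ satisfies
$$f_{\alpha}|_{z=0} = [\alpha], \qquad e^{y\Omega} f_{\alpha} \in \cL.$$
In particular, $f_{\alpha} = \rho([\alpha])$ when $M$ has the hard Lefschetz
property.
\end{lemma}

\begin{proof}
Closedness follows from (\ref{eqn:gauge}).
It suffices to show that the coefficient of $z^j$ in
$e^{y\Omega}e^{-z\Lambda}\alpha$ has vertical degree $\leq n - j$.
This is a pointwise statement, and in case (F) we check it on $U \times M$.

On the exterior algebra of a symplectic plane, the operator
$e^{y\omega}e^{-z\Lambda}$ fixes the $1$-forms and sends
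$$1 \mapsto 1 + y\omega, \qquad \omega \mapsto -z.$$
In every resulting term, the power of $z$ plus the degree of the form is at
most $1$.
The exterior algebra of a $2n$-dimensional symplectic space is the tensor
product of $n$ such algebras, and the operator is the tensor product of the
$n$ operators.
So for $e^{y\omega}e^{-z\Lambda}\alpha$, the power of $z$ plus the vertical
degree is at most $n$.
Finally, $\Omega - \omega$ has vertical degree $\leq 1$,
so multiplication by $e^{y(\Omega - \omega)}$ preserves this bound.
\end{proof}

\begin{lemma} \label{lm:acyclic}
If $M$ has the hard Lefschetz property, then the complex
$(\Img \Delta, D)$ is acyclic.
Every class in $H$ has a representative in $\Ker D \cap \Ker \Delta$.
\end{lemma}

\begin{proof}
By Merkulov \cite{Mer} and Guillemin \cite{Gui}, the map
$$d\delta: \Omega^*(M) \to \Ker d \cap \Img \delta$$
is onto.
Its target is a closed subspace, because $\delta$ is conjugate to $\pm d$
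by the symplectic star operator \cite{Bry}.
A continuous surjection of Fr\'{e}chet spaces induces a surjection on smooth
maps from an open set $U \subset \bR^k$
(\cite[Proposition 43.9 and Theorem 44.1]{Tre}).
So smooth families can be lifted as well.

Let $\alpha \in F^p\cA \cap \Img \Delta$ be closed and of degree $m$.
Its image in $F^p\cA/F^{p+1}\cA$ takes values in $\Ker d \cap \Img\delta$.
Choose a preimage under $d\delta$.
We make it invariant by averaging in case (C).
In case (F) we choose it locally and patch by a partition of unity on $B$.
This gives $\beta \in F^p\cA$ with $\alpha - D\Delta\beta \in F^{p+1}\cA$.
The difference is again closed and in $\Img \Delta$.
Since $F^{m+1}\cA$ is zero in degree $m$, we conclude by induction that
$\alpha \in D(\Img\Delta)$.

Now let $D\alpha = 0$.
Then $\Delta\alpha$ is closed, so $\Delta\alpha = D\Delta\beta$ for some
$\beta$, and $\alpha + D\beta \in \Ker \Delta$.
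\end{proof}

\section{Hamiltonian actions and the hard Lefschetz property}
\label{sec:criterion}

In this section we are in case (C), and we make no assumption on $M$.
Let $F(\fk^*)$ be the fractional field of $R = S(\fk^*)^K$.
The conditions in \cite{Cao-Zho} concern the inclusions
$$i: (\Ker \Delta, D) \hookrightarrow (\cA, D), \qquad
j: (\Ker D, \Delta) \hookrightarrow (\cA, \Delta).$$

\begin{theorem} \label{thm:criterion}
For a closed connected symplectic manifold $M$ with a Hamiltonian $K$-action,
the following are equivalent.
\begin{itemize}
\item[(a)] $M$ has the hard Lefschetz property.
\item[(b)] $i$ and $j$ induce isomorphisms in cohomology.
\item[(c)] $i$ and $j$ induce isomorphisms in cohomology after tensoring with
$F(\fk^*)$.
\item[(d)] For every $u \in H^*_K(M)$ there is a nonzero $r \in R$ such that
$ru$ has a representative in $\Ker D \cap \Ker \Delta$.
\end{itemize}
\end{theorem}

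\begin{proof}
(a) $\Rightarrow$ (b).
This is essentially the theorem of Lin and Sjamaar \cite{Lin-Sja};
we recall why it follows from Lemma \ref{lm:acyclic}.
The complex $\cA/\Ker\Delta \cong \Img\Delta$ is acyclic,
so $i$ is a quasi-isomorphism.
So is the projection $(\Ker\Delta, D) \to (H(\cA, \Delta), D)$.
The symplectic star operator identifies $H^k(\Omega^*(M), \delta)$ with
$H^{2n-k}(M)$.
Hence $H(\cA, \Delta)$ and $H^*_K(M)$ have the same finite dimension in each
degree, and $D$ acts as zero on $H(\cA, \Delta)$.
Thus if $\Delta\alpha = 0$, then $D\alpha$ is a closed element of
$\Img\Delta$.
So $D\alpha = D\Delta\beta$ for some $\beta$,
and $\alpha - \Delta\beta \in \Ker D$.
This shows that $j$ is surjective in cohomology.
If $\alpha \in \Ker D \cap \Img\Delta$,
then $\alpha = D\Delta\beta = \Delta(-D\beta)$ with $-D\beta \in \Ker D$,
which gives the injectivity.

(b) $\Rightarrow$ (c) holds because localization is exact,
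and (c) $\Rightarrow$ (d) follows by clearing denominators.

(d) $\Rightarrow$ (a).
Choose $\alpha_a \in \Ker D \cap \Ker\Delta$ with $[\alpha_a] = r_a e_a$,
$r_a \neq 0$.
Let $f_a \in H[z]$ be the class of $e^{-z\Lambda}\alpha_a$.
By Lemma \ref{lm:key}, $e^{y\Omega}f_a \in \cL$.
Since $f_a|_{z=0} = r_ae_a$, the $f_a$ form a basis of
$H \otimes_R F(\fk^*)(z)$.

Suppose that $g \in H[z]$ and $\theta(g) = 0$,
that is, $e^{y\Omega}g \in y\cL$.
By (\ref{eqn:isotropic}),
$$\langle g, f_a \rangle
= \langle e^{y\Omega}g, e^{y\Omega}f_a \rangle \in R[z] \cap yR[[y]] = 0$$
for all $a$.
The pairing is nondegenerate, so $g = 0$.
Thus $\theta$ is injective.
Since $R$ is an integral domain, Lemma \ref{lm:theta} gives (a).
\end{proof}

Condition (c) is the assumption of \cite[Theorem 4.1]{Cao-Zho}.
Hence we get

\begin{corollary}
Whenever the assumption of \cite[Theorem 4.1]{Cao-Zho} holds,
it already holds over the ring $S(\fk^*)^K$.
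It holds for all Hamiltonian circle actions with isolated fixed points
if and only if Karshon's question has an affirmative answer.
\end{corollary}

\begin{remark}
For the trivial group, (d) $\Rightarrow$ (a) is one direction of Mathieu's
theorem \cite{Mat}.
In general one cannot reduce to that case by setting $\Theta = 0$,
because the factor $r$ in (d) may vanish there.
\end{remark}

\section{Normalized universal solution and the universal potential}
\label{sec:solution}

From now on $M$ has the hard Lefschetz property,
and we are in case (C) or (F).
By Lemma \ref{lm:acyclic}, we can choose homogeneous representatives
$\alpha_a \in \Ker D \cap \Ker\Delta$ of the $e_a$, with $\alpha_0 = 1$.
By a {\em normalized universal solution} we mean an even series
$\Gamma = \sum_{m \geq 1}\Gamma_m \in \cA[[x]]$,
with $\Gamma_m$ of order $m$ in $x$, such that
$$\Gamma_1 = \sum x^a\alpha_a, \qquad
\Gamma_m \in \Img\Delta \quad (m \geq 2), \qquad
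D\Gamma + \frac{1}{2}\Delta(\Gamma^2) = 0.$$
As $\Delta\Gamma = 0$, the last equation is the Maurer-Cartan equation.
Thus the solutions used in \cite{Cao-Zho} are included.

\begin{lemma} \label{lm:MC}
A normalized universal solution exists,
and every such solution satisfies $(D + z\Delta)e^{\Gamma/z} = 0$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be any even series with $\Delta\Gamma = 0$ and no constant term.
Since $\Delta$ is an operator of second order,
\begin{equation} \label{eqn:exp}
(D + z\Delta)e^{\Gamma/z} = y\,\varepsilon\, e^{\Gamma/z}, \qquad
\varepsilon = D\Gamma + \frac{1}{2}\Delta(\Gamma^2).
\end{equation}
This gives the second statement.
Suppose that $m \geq 2$, and that for
$\Gamma = \Gamma_1 + \cdots + \Gamma_{m-1}$
the error $\varepsilon$ vanishes in orders below $m$.
Its part $\varepsilon_m$ of order $m$ lies in $\Img\Delta$.
Applying $D + z\Delta$ to (\ref{eqn:exp}), we get $D\varepsilon_m = 0$.
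By Lemma \ref{lm:acyclic}, there is $\Gamma_m \in \Img\Delta$ with
$D\Gamma_m = -\varepsilon_m$, and the induction continues.
\end{proof}

\begin{lemma} \label{lm:log}
We have $e^{-z\Lambda}e^{\Gamma/z} = e^{g/z}$,
where $g \in \cA[z][[x]]$ is even, $D$-closed, and vanishes at $x = 0$.
\end{lemma}

\begin{proof}
Set $g_t = z\log(e^{-tz\Lambda}e^{\Gamma/z})$.
This is defined as a series in $x$, since $\Lambda 1 = 0$.
The operator $\Lambda$ has second order, so for even $h$,
$$\Lambda e^h = \Big(\Lambda h + \frac{1}{2}\{h, h\}\Big)e^h, \qquad
\{h, h'\} = \Lambda(hh') - (\Lambda h)h' - h\Lambda h'.$$
Hence
$$\frac{\partial g_t}{\partial t} = -z\Lambda g_t - \frac{1}{2}\{g_t, g_t\},
\qquad g_0 = \Gamma.$$
In each order in $x$ this is a linear equation,
whose inhomogeneous term involves only lower orders.
As $\Lambda$ is nilpotent, it follows by induction that each coefficient of
$g_t$ is a polynomial in $t$ and $z$.
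Take $g = g_1$.
By (\ref{eqn:gauge}) and Lemma \ref{lm:MC}, $e^{g/z}$ is $D$-closed.
Since $D$ is a derivation, so is $g$.
\end{proof}

\begin{theorem} \label{thm:DGBV}
Let $M$ be a closed connected symplectic manifold with the hard Lefschetz
property, and let $\cA$ be the Cartan model of a Hamiltonian action on $M$,
or the de Rham complex of a Hamiltonian fibration with fiber $M$.
For any normalized universal solution $\Gamma$, the coefficients of
\begin{equation} \label{eqn:CZ}
\int \frac{1}{6}\Gamma^3 - \frac{1}{4}\Gamma^2(\Gamma - \Gamma_1)
\end{equation}
are closed, and its class in $R[[x]]$ is the potential $\Phi$ of the Lefschetz
algebra $(H, [\omega])$.
In particular, it is a formal Frobenius manifold structure with identity
on $H$.
\end{theorem}

\begin{proof}
Let $\gamma \in H[z][[x]]$ be the class of the series $g$ in
Lemma \ref{lm:log}, and set $J' = \rho^{-1}(ze^{\gamma/z})$.
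By Lemma \ref{lm:key}, $\rho(e_a)$ is the class of $e^{-z\Lambda}\alpha_a$.
Since $\rho$ preserves the pairing,
$(J', e_a) = \langle \rho J', \rho e_a \rangle$ is the class of the closed
element
$$\int e^{-z\Lambda}(ze^{\Gamma/z}) \wedge e^{z\Lambda}\alpha_a
= \int ze^{\Gamma/z} \wedge \alpha_a
= \int \Big(z + \Gamma + \frac{y}{2}\Gamma^2 + \frac{y^2}{6}\Gamma^3
+ \cdots\Big) \wedge \alpha_a.$$
Here we used the first identity in (\ref{eqn:adjoint}).
By the second, $\int(\Gamma - \Gamma_1) \wedge \alpha_a = 0$.
Hence $J' = z + x + O(y)$, and $J' = J$ by the uniqueness in
Lemma \ref{lm:J}.
Reading off the coefficients of $y$ and $y^2$,
we see that $(p, x)$ and $(q, 1)$ are the classes of the closed elements
$\frac{1}{2}\int\Gamma^2\Gamma_1$ and $\frac{1}{6}\int\Gamma^3$.
So $\Phi$ is the class of
$\int \frac{1}{4}\Gamma^2\Gamma_1 - \frac{1}{12}\Gamma^3$,
which is (\ref{eqn:CZ}).
The last statement is Theorem \ref{thm:algebra}(a).
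\end{proof}

In case (C), formula (\ref{eqn:CZ}) is the definition of $\Phi_K$ in
\cite{Cao-Zho}.
The opposite sign convention for the Poisson bivector replaces
$\Phi_K(x)$ by $-\Phi_K(-x)$.

\begin{corollary} \label{cor:algebraic}
The potential $\Phi_K$ depends only on the algebra $H^*_K(M)$ with its
integral and on the class $[\omega]$.
For every value of $\Theta$ in $\fk$, it converges near $x = 0$ to an
algebraic function.
\end{corollary}

\begin{proof}
The first statement follows from Theorem \ref{thm:DGBV}.
By Theorem \ref{thm:algebra}(c), after evaluation at a point of $\fk$,
both $x$ and $\Phi_K$ are rational functions of $\tau$, regular at $\tau = 0$.
As $x = \tau + O(\tau^2)$, the inverse function theorem gives the second
statement.
\end{proof}

Now let $G = \Ham(M, \omega)$ and $H^*_G(M) = H^*(EG \times_G M)$.
The class $[\omega]$ extends to $H^2_G(M)$, as the coupling class
(see \cite{Ked-McD}).
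By the theorem of Blanchard and Deligne, $H^*_G(M)$ is free over $H^*(BG)$,
so it is a Lefschetz algebra.
A Hamiltonian action of $K$, or a Hamiltonian fibration over $B$,
gives a map from $BK$ or $B$ to $BG$.
By the Leray-Hirsch theorem, the algebra $H$ of \S \ref{sec:models} is obtained
from $H^*_G(M)$ by the corresponding change of base ring.
Theorems \ref{thm:algebra} and \ref{thm:DGBV} therefore give

\begin{theorem} \label{thm:universal}
Let $(M, \omega)$ be a closed connected symplectic manifold with the hard
Lefschetz property, and let $G = \Ham(M, \omega)$.
There is a canonical formal Frobenius manifold structure with identity
$\Phi_G$ on $H^*_G(M)$, over the ring $H^*(BG)$.
It has a rational parameterization.
Its pullback to $BK$, for any Hamiltonian action of a compact connected
group $K$, is $\Phi_K$.
Its pullback to the base of any Hamiltonian fibration with fiber $M$ is the
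DGBV potential of the total space.
\end{theorem}

\begin{remark}
The series $ze^{\gamma/z}$ sweep out Givental's cone \cite{Giv} for the
degree zero part of the equivariant Gromov-Witten theory of $M$.
In this language, $\Phi_K$ is the transform of the classical cubic potential
by $\rho^{-1}$.
This is its precise relation to equivariant quantum cohomology:
it involves only the constant maps, and its higher terms come from a change of
flat structure.
\end{remark}

We end with the simplest example.
Let $M = S^2$, of area $1$.
Then $H = R[\Omega]/(\Omega^2 - c)$ for a suitable lift $\Omega$ and a class
$c \in R^4$.
Condition (\ref{eqn:rho}) gives $\rho(\Omega) = \Omega - z$.
With $x = s + t\Omega$, one finds
$$\tau = s + \frac{t}{1-t}\,\Omega, \qquad
\Phi = \frac{1}{2}s^2t + \frac{c}{6} \cdot \frac{t^3}{1-t}.$$
For the rotation action, with $\mu$ of mean zero, this can be checked directly.
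Since $\Delta(\mu\omega) = -d\mu$, a normalized universal solution is
$$\Gamma = s + t\omega + \frac{t}{1-t}\,\mu.$$
Substituting it in (\ref{eqn:CZ}) and using $\int_M \mu^2\omega = c/3$,
we obtain the same potential.

\end{document}
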